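\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Stake}{\mathrm{Stake}}
\newcommand{\Pay}{\mathsf{Pay}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title{The continuum limit of stake-governed tug-of-war\\ and a comparison principle for games with budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stake-governed game, two players draw on fixed budgets to buy, turn by turn, their chances of making the next move. Fu, Hammond and Pete solved a lazy version of stake-governed tug-of-war on a class of trees. They asked what becomes of the value and of their stake formula in Euclidean domains, and what happens in selection games such as Hex.

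We treat the game without laziness. In any bounded domain of $\R^d$, with step size $\delta$ and budget ratio $e^{\beta\delta}$, the upper and lower values converge uniformly to the solution $v$ of the biased infinity Laplace equation $\Delta_\infty v+\beta|\nabla v|=0$. Where $v$ is $C^1$ and $\partial_\beta v>0$, asymptotically optimal play is achieved by staking the proportion $\delta^2|\nabla v|/(2\partial_\beta v)$ of one's budget, and no other positive continuous stake profile achieves it. These results extend to every Tullock exponent below two. They rest on inequalities that compare a stake-governed game with its constant-bias counterpart, with constants that depend on neither the size of the board nor the length of play. The inequalities also show that the selection game of a monotone Boolean function has a sharp threshold in the budget ratio exactly when the function has one in the bias. In stake-governed Hex, the poorer player's chances decay at a rate set by the percolation exponent $4/3$.
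\end{abstract}

\tableofcontents

\section{Introduction}

Two lines of research go by the name of tug-of-war. In the first, begun by Harris and Vickers~\cite{HV}, competitors spend resources to improve their odds in each round of a race, usually run on a line segment. In the second, begun by Peres, Schramm, Sheffield and Wilson~\cite{PSSW09}, the odds are fixed and the board is a Euclidean domain. The value then converges, as the step size shrinks, to the solution of a degenerate elliptic equation.

Fu, Hammond and Pete~\cite{FHP} brought the two together. They gave each player a budget and proposed that a game begun with budget ratio $\lambda$ should behave like the game whose coin has odds $\lambda$ to one. They proved this for trees in which a single leaf pays a reward, in a \emph{leisurely} game where nearly every move is cancelled after the stakes are paid. For the \emph{regular} game, with no cancellation, their examples show the proposed equilibrium failing on a path with four vertices. Their closing section asks for the limit of the game in Euclidean domains, for the limiting form of their stake formula, and for a theory of stake-governed selection games. Hammond~\cite{H25} later singled out the Euclidean limit as a plausible route from contest theory to PDE.

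We establish that limit for the regular game, identify the limiting stake function, and locate the thresholds of selection games. The method does not construct an equilibrium. It shows that a player who is slightly richer than a given ratio requires can secure nearly the constant-bias value for that ratio, however her opponent spends.

\subsection{The constant-bias game}

A \emph{board} has a set $S$ of positions, a terminal set $Y\subset S$ and a payment function $F:Y\to[0,1]$. At each $x\in O=S\setminus Y$, Maxine has a non-empty set $\cN_+(x)\subset S$ of moves and Mina has a non-empty set $\cN_-(x)$. On arrival at $y\in Y$, Mina pays $F(y)$ to Maxine. We consider three kinds of board.
\begin{itemize}
\item \emph{Graph boards.} $S$ is countable, $\cN_+=\cN_-$, and $Y$ can be reached from every position in a uniformly bounded number of moves. Every finite connected graph with non-empty $Y$ is an example.
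\item \emph{Euclidean boards.} $S=\R^d$, $O=\Omega$ is a bounded domain, $\cN_\pm(x)$ is the open ball $B(x,\delta)$, and $F$ is Borel.
\item \emph{Selection boards.} $F:\{0,1\}^N\to[0,1]$ is non-decreasing. A position assigns values to some of the $N$ sites, and is terminal if it assigns all of them. Maxine moves by assigning $1$ to a free site, and Mina by assigning $0$.
\end{itemize}
In the constant-bias game, Maxine wins each turn with probability $p\in(0,1)$. The equation for its value is
\begin{equation}\label{e.dpp}
h(x)=p\sup_{\cN_+(x)}h+(1-p)\inf_{\cN_-(x)}h\quad\text{on }O,\qquad h=F\quad\text{on }Y.
\end{equation}
We call a solution \emph{harmonic at bias $p$}. A function that satisfies both relations with $\geq$ in place of $=$ is \emph{superharmonic at bias $p$}.

\subsection{The stake-governed game}

Fix a \emph{Tullock exponent} $\gamma\in(0,2)$. The game of~\cite{FHP} has $\gamma=1$. Maxine starts with $\lambda$ units and Mina with one. At each turn they simultaneously stake amounts $a$ and $b$ from their remaining budgets, and both stakes are forfeited. Maxine wins the turn with probability $a^\gamma/(a^\gamma+b^\gamma)$, and the winner moves. We always measure money so that Mina holds one unit, so the ratio is updated to $(\lambda-a)/(1-b)$. The \emph{state} is the pair (ratio, position). Any rule may be used when both stakes vanish or both players are bankrupt.

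If the two players stake equal proportions of their budgets, Maxine wins the turn with probability
\[
p(\lambda)=\frac{\lambda^\gamma}{1+\lambda^\gamma}.
\]

Strategies are measurable, may be random, and may depend on the whole history. A pure strategy is \emph{stationary} if its stake and move are functions of the state. Let $T$ be the finishing time, and set $\Pay=F(X_T)$ when $T<\infty$. An unfinished game is counted against the player whose guarantee is in question. Thus a strategy of Mina \emph{guarantees} $g$ if $\E\,\Pay\leq g$ against every strategy of Maxine, with $\Pay=1$ on $\{T=\infty\}$. The \emph{upper value} $\Val^+(\lambda,x)$ is the infimum of Mina's guarantees from the state $(\lambda,x)$. The \emph{lower value} $\Val^-(\lambda,x)$ is the supremum of Maxine's guarantees, with $\Pay=0$ on $\{T=\infty\}$. Then $\Val^-\leq\Val^+$. Every equilibrium payment lies between them, whichever payment in $[0,1]$ is attached to unfinished games.

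\subsection{Main results}

Let $\Omega\subset\R^d$ be a bounded domain and let $F:\R^d\to[0,1]$ be Lipschitz. No regularity of $\partial\Omega$ is assumed. Write $\Delta_\infty u=|\nabla u|^{-2}\langle D^2u\,\nabla u,\nabla u\rangle$. For $\beta\in\R$, let $v(\beta,\cdot)$ be the unique continuous viscosity solution of
\begin{equation}\label{e.pde}
\Delta_\infty v+\gamma\beta\,|\nabla v|=0\quad\text{in }\Omega,\qquad v=F\quad\text{off }\Omega.
\end{equation}
Here is our first principal result.

\begin{theorem}\label{t.value}
Let $\gamma\in(0,2)$ and $B>0$. There is $C$ such that, for all small $\delta$, all $|\beta|\leq B$ and all $x\in\Omega$, the values on the Euclidean board with step $\delta$ satisfy
\[
v(\beta-\delta,x)-C\delta\log\tfrac1\delta\;\leq\;\Val^-(e^{\beta\delta},x)\;\leq\;\Val^+(e^{\beta\delta},x)\;\leq\; v(\beta+\delta,x)+C\delta\log\tfrac1\delta .
\]
Both values converge to $v(\beta,x)$ as $\delta\searrow0$, uniformly on $[-B,B]\times\Omega$. Each outer bound is guaranteed by a pure stationary strategy that ends the game in finite mean time against any opposition.
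\end{theorem}

How much should a player stake? Let $\cR$ be the open set of points of $\R\times\Omega$ near which $v$ is $C^1$ with $\partial_\beta v>0$. On $\cR$, set
\begin{equation}\label{e.stake}
\Stake(\beta,x)=\frac{\gamma\,|\nabla v(\beta,x)|}{2\,\partial_\beta v(\beta,x)}.
\end{equation}
Consider a family of pure stationary strategies for Mina, one for each small $\delta$. Let $s_\delta(\beta,x)$ be the proportion of her budget that she stakes in the state $(e^{\beta\delta},x)$. The family is \emph{asymptotically optimal on $[-B,B]$} if it guarantees $v(\beta,x)+o(1)$, uniformly over starting states with $|\beta|\leq B$.

\begin{theorem}\label{t.stake}
Let $\gamma\in(0,2)$ and $B>0$, and write $\cR_B=\cR\cap\{|\beta|<B\}$.
\begin{enumerate}
\item Some family that is asymptotically optimal on $[-B,B]$ satisfies $\delta^{-2}s_\delta\to\Stake$ locally uniformly on $\cR_B$.
\item Suppose that a family is asymptotically optimal on $[-B,B]$, and that $\delta^{-2}s_\delta$ converges uniformly to a positive continuous function on an open subset of $\cR_B$. Then that function is $\Stake$.
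\end{enumerate}
The same statements hold for Maxine, with the same function $\Stake$.
\end{theorem}

For $\Omega=(0,1)$ with $F(0)=0$ and $F(1)=1$, the set $\cR$ is all of $\R\times\Omega$ and $\Stake(0,x)=1/(x(1-x))$. This matches the discrete formula $1/(i(n-i))$ of~\cite{FHP}. Theorem~\ref{t.stake} concerns asymptotic optimality; we do not assert that an exact equilibrium exists for fixed $\delta$.

Behind these results is a comparison principle that is valid on all three kinds of board. When $\gamma(1-p)<1$, set
\[
K=K(\gamma,p)=\begin{cases}1&\text{if }\gamma\leq1,\\ \big(1-\gamma(1-p)\big)^{-1}&\text{if }\gamma>1.\end{cases}
\]

\begin{theorem}\label{t.compare}
On a graph, Euclidean or selection board, let $h:S\to[0,1]$ be harmonic at bias $p=p(\mu)$. Set
$D=\sup_{x\in O}\big(\sup_{\cN_+(x)}h-\inf_{\cN_-(x)}h\big)$.
Let $\lambda<\mu$ and $G=1-\lambda/\mu$.
\begin{enumerate}
\item If $\gamma(1-p)<1$, then $\Val^+(\lambda,x)\leq h(x)+KD\log(1/G)$.
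\item If $\gamma\leq1$, then $\Val^+(\lambda,x)\leq h(x)/G$ and $1-\Val^+(\lambda,x)\geq G\,\big(1-h(x)\big)$.
\end{enumerate}
For $\lambda>\mu$, the same holds with $(\Val^+,h,p,G)$ replaced by $(1-\Val^-,\,1-h,\,1-p,\,1-\mu/\lambda)$.
\end{theorem}

In particular, for the game of~\cite{FHP} on any finite graph with any payment function, and for $\mu_-<\lambda<\mu_+$,
\begin{equation}\label{e.sandwich}
\Big(1-\frac{\mu_-}{\lambda}\Big)h_-(x)\;\leq\;\Val^-(\lambda,x)\;\leq\;\Val^+(\lambda,x)\;\leq\;\Big(1-\frac{\lambda}{\mu_+}\Big)^{-1}h_+(x),
\end{equation}
where $h_\pm$ is harmonic at bias $p(\mu_\pm)$. The same bounds hold on the other boards, and for every $\gamma\leq1$.

Our last result concerns selection games begun from the empty position. Let $P(\lambda)$ be the mean of $F$ when the sites are independent and equal $1$ with probability $p(\lambda)$. In Hex, the sites form an $L\times L$ rhombus of the triangular lattice, and $F$ is the indicator that Maxine's sites join two given opposite sides.

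\begin{theorem}\label{t.selection}
Let $\gamma\leq1$.
\begin{enumerate}
\item For every selection board with $N$ sites and every $\lambda>0$,
\[
\frac{P(\lambda)}{e(N+1)}\;\leq\;\Val^-(\lambda)\;\leq\;\Val^+(\lambda)\;\leq\; e(N+1)\,P(\lambda).
\]
The same holds with $(P,\Val^-,\Val^+)$ replaced by $(1-P,1-\Val^+,1-\Val^-)$.
\item Take any sequence of selection boards and any $\lambda_c>0$. Then $P(\lambda)\to\mathbf 1_{\lambda>\lambda_c}$ for every $\lambda\neq\lambda_c$ if and only if $\Val^\pm(\lambda)\to\mathbf 1_{\lambda>\lambda_c}$ for every $\lambda\neq\lambda_c$.
\item In Hex with $\lambda=1-L^{-\alpha}$, as $L\to\infty$,
\[
\Val^\pm(\lambda)=\exp\big(-L^{1-4\alpha/3+o(1)}\big)\ \text{ if }0<\alpha<\tfrac34,
\qquad \Val^-(\lambda)\geq L^{-3/4-o(1)}\ \text{ if }\alpha>\tfrac34 .
\]
\end{enumerate}
\end{theorem}

Thus a relative budget advantage of $L^{-3/4+\epsilon}$ wins Hex with overwhelming probability. The second part gives $\lambda_c=1$ for iterated majority. For binary AND/OR trees of even depth with OR at the root and $\gamma=1$, it gives $\lambda_c=(1+\sqrt5)/2$. By the theorem of Friedgut and Kalai~\cite{FK}, it also applies to transitive-symmetric monotone Boolean functions with $N\to\infty$ whose critical probabilities converge in $(0,1)$.

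\section{Survey of earlier work}

\subsection{Contests with budgets}

Exact solutions are known for special boards. Klumpp, Konrad and Solomon~\cite{KKS} showed that budgets are split evenly across the battles of a majority contest. Klumpp~\cite{Kl} studied tug-of-war with budgets on an integer interval. He found that equal-proportion play may fail to be an equilibrium when $\gamma=1$, and gave numerical evidence that it succeeds when $\gamma\leq1/2$.

The closest work to ours is~\cite{FHP}. On the trees treated there, with a small move probability $\epsilon$, the value is the solution $h(\lambda,x)$ of~\eqref{e.dpp}, and each player stakes the proportion
\begin{equation}\label{e.fhp}
\frac{\epsilon\,\Delta(\lambda,x)}{(1+\lambda)^2\,\partial_\lambda h(\lambda,x)},
\end{equation}
where $\Delta$ is the oscillation of $h$ over the neighbours of $x$. That result is exact and includes uniqueness of the equilibrium. Ours are approximate, but need neither laziness nor any structure of the optimal moves. Hammond~\cite{H22,H25} treats games on a line in which players pay their own costs; these behave quite differently.

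Our condition $\gamma(1-p)<1$, together with its counterpart $\gamma p<1$ for Maxine, corresponds to Nti's criterion~\cite{Nti} for a pure equilibrium in a single Tullock contest.

\subsection{Random-turn games and bidding games}

Peres, Pete and Somersille~\cite{PPS} derived the biased infinity Laplacian from tug-of-war with a fixed coin. Armstrong and Smart~\cite{AS} observed that minimizing a solution over small balls produces a discrete supersolution, and Armstrong, Smart and Somersille~\cite{ASS} extended this to the biased equation. We use their device in Lemma~\ref{l.discrete}. Chu~\cite{Chu} gives a variational theory of the same equation. Random-turn selection games were solved in~\cite{PSSW07}.

In bidding games, the higher stake wins the turn outright. They have been related to random-turn games when the winner pays the loser~\cite{LLPSU}, and for mean-payoff objectives under several payment rules~\cite{AHC,AJZ}. The mean-payoff strategies bid in proportion to the strength of the current vertex and maintain a multiplicative budget invariant. They are the nearest antecedents that we know of the strategy used here. The logarithmic accounting is also reminiscent of Kelly's proportional betting~\cite{Kelly}.

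\section{The big picture: staking from a surplus}

This section is informal, and no proof depends on it. Take $\gamma=1$.

The approach of~\cite{FHP} is to show that the joint stake given by~\eqref{e.fhp} is a global saddle point of a one-turn game. This needs fine control of $h$ as a function of $\lambda$, and it may be spoiled by an opponent who stakes everything. Both difficulties go away if Mina concedes a little at the outset.

Let her fix $\mu>\lambda$ and aim only for $h(\mu,x)$. She sets aside $\lambda/\mu$, which is what she needs to match Maxine's entire budget at the rate $\mu$. The remainder, $G=1-\lambda/\mu$, is her \emph{surplus}. At each turn she stakes a fraction $\sigma$ of the surplus, with $\sigma$ proportional to the amount $\Delta$ that hangs on the turn. If Maxine stakes $z$ times the matching amount, the surplus is multiplied by at least $1+\sigma(z-1)$. It can never be exhausted. Meanwhile the mean of $h(\mu,\cdot)$ rises by a concave function of $z$ that vanishes at $z=1$. For a constant $\kappa$ of the order of $\max\Delta$, Maxine's gain is at most $\kappa$ times the increase in $\log G$. Since $G\leq1$, her total gain over the whole game is at most $\kappa\log(1/G)$, evaluated at the initial surplus.

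On a Euclidean board $\kappa$ is of order $\delta$. Mina may therefore take $G\approx\delta^2$, which changes $\beta$ by only $\delta$.

The stake formula reappears if Mina chooses $\mu$ afresh at each turn, so as to minimize
$h(\mu,x)-\kappa\log(1-\lambda/\mu)$. The first-order condition is $\partial_\mu h=\kappa\lambda/(\mu^2G)$. With $\sigma=p(1-p)\Delta/\kappa$, her stake is then
\[
\sigma G=\frac{\lambda}{\mu}\cdot\frac{\Delta(\mu,x)}{(1+\mu)^2\,\partial_\mu h(\mu,x)} .
\]
This is formula~\eqref{e.fhp} with $\epsilon=1$, evaluated at the shifted ratio $\mu$ and applied to the sum that she has set aside.

Section~\ref{s.surplus} makes the surplus strategy precise and proves Theorem~\ref{t.compare}. Section~\ref{s.continuum} proves Theorems~\ref{t.value} and~\ref{t.stake}, and Section~\ref{s.selection} proves Theorem~\ref{t.selection}. Section~\ref{s.directions} lists open problems.

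\section{The surplus strategy}\label{s.surplus}

We argue for Mina throughout. Exchanging the players replaces $F$ by $1-F$ and each ratio by its reciprocal, and gives the corresponding statements for Maxine. On a selection board, one also exchanges the site values $0$ and $1$.

\subsection{A single turn}

\begin{definition}
Let $\mu>0$ and $p=p(\mu)$. A \emph{$\mu$-plan with margin $c\geq0$} consists of measurable maps $f:S\to[0,M]$, for some $M\geq1$, and $m:O\to S$. We require that $f\geq F$ on $Y$ and that, for $x\in O$, we have $m(x)\in\cN_-(x)$,
\[
\Delta(x):=\sup_{\cN_+(x)}f-f(m(x))\geq0\qquad\text{and}\qquad \bar f(x):=f(m(x))+p\,\Delta(x)\leq f(x)-c .
\]
On graph and Euclidean boards we also require $c>0$.
\end{definition}

If Maxine stakes $\mu z$ times Mina's stake, she wins the turn with probability
\[
q(z)=\frac{pz^\gamma}{pz^\gamma+1-p}.
\]

\begin{lemma}\label{l.contest}
Suppose that $\gamma(1-p)<1$. Set $\theta=\gamma p$ if $\gamma\leq1$, and $\theta=1-\gamma(1-p)$ if $\gamma>1$. Then $0<\theta<1$ and, for $z\geq0$ and $0\leq\sigma\leq\theta$,
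\[
q(z)-p\;\leq\;\frac{\gamma p(1-p)(z-1)}{1+\sigma(z-1)} .
\]
\end{lemma}

\begin{proof}
Put $y=z-1\geq-1$. The right-hand side is non-increasing in $\sigma\in[0,1)$, so we may take $\sigma=\theta$.

Suppose that $\gamma\leq1$. We have $q-p=p(1-p)w/(1+pw)$ with $w=z^\gamma-1$. This expression increases with $w\geq-1$, and $w\leq\gamma y$ by concavity. The bound follows.

Suppose that $\gamma>1$ and $z>0$. By convexity, $z^{-\gamma}\geq1+\gamma(z^{-1}-1)$. Hence
\[
p+(1-p)z^{-\gamma}\;\geq\;1-\gamma(1-p)\,\frac yz\;=\;\frac{1+\theta y}{z}\;>\;0 .
\]
Therefore $q\leq pz/(1+\theta y)$, and so $q-p\leq p(1-\theta)y/(1+\theta y)$, as claimed. The case $z=0$ follows by continuity.
\end{proof}

The next result is the central estimate. It gives three ways to choose $\sigma$, each with its own monotone quantity.

\begin{proposition}\label{p.turn}
Let $(f,m)$ be a $\mu$-plan with margin $c$, and suppose that $\gamma(1-p)<1$. Let the state be $(\lambda,x)$, with $x\in O$ and $G=1-\lambda/\mu>0$. Mina stakes $\sigma G$ and moves to $m(x)$ if she wins. Write $X'$ and $G'$ for the position and surplus after the turn. In each of the following cases, in which $\sigma=0$ if $\Delta(x)=0$, we have $\sigma<1$ and $G'>0$, and the stated bound holds whatever Maxine does.
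\begin{enumerate}
\item[(a)] If $\kappa>0$, $\kappa\geq K\sup\Delta$ and $\sigma=\gamma p(1-p)\Delta(x)/\kappa$, then
\[
\E\big[f(X')-\kappa\log G'\big]\leq f(x)-\kappa\log G-c .
\]
\item[(b)] If $\gamma\leq1$ and $\sigma=\gamma p(1-p)\Delta(x)/\bar f(x)$, then
\[
\E\big[f(X')/G'\big]\leq f(x)/G-c .
\]
\item[(c)] If $\gamma\leq1$ and $\sigma=\gamma p(1-p)\Delta(x)/(M-\bar f(x))$, then
\[
\E\big[(M-f(X'))\,G'\big]\geq (M-f(x))\,G+cG .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on Maxine's stake $a$, which determines $G'$. Abbreviate $\Delta=\Delta(x)$ and $\bar f=\bar f(x)$. If $\Delta=0$, then $G'\geq G$, and $f(X')\leq\bar f$ whoever wins. All three bounds follow, since $\bar f\leq f(x)-c$ and $G\leq1$.

Suppose that $\Delta>0$. In case (a), the definition of $K$ gives $\sigma\leq\theta$. Since $0\leq f\leq M$, we have $\bar f\geq p\Delta$ and $M-\bar f\geq(1-p)\Delta$. So $\sigma\leq\gamma(1-p)<1$ in case (b), and $\sigma\leq\gamma p=\theta$ in case (c).

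Write $b=\sigma G$, $a=\mu zb$ and $R=1+\sigma(z-1)$, so that $R>0$. Then
\begin{equation}\label{e.G}
G'=1-\frac{\lambda-a}{\mu(1-b)}=\frac{G-b+zb}{1-b}\;\geq\; GR .
\end{equation}
Whichever move Maxine makes if she wins,
\begin{equation}\label{e.f}
\E f(X')\;\leq\; f(m(x))+q(z)\Delta\;=\;\bar f+\big(q(z)-p\big)\Delta .
\end{equation}

(a) By Lemma~\ref{l.contest},
\[
(q-p)\Delta\;\leq\;\kappa\,\frac{\sigma(z-1)}{R}\;=\;\kappa\Big(1-\frac1R\Big)\;\leq\;\kappa\log R .
\]
With~\eqref{e.G} and~\eqref{e.f}, this gives $\E[f(X')-\kappa\log G']\leq\bar f-\kappa\log G$.

(b) Lemma~\ref{l.contest}, with its parameter set to zero, gives $(q-p)\Delta\leq\bar f\,\sigma(z-1)$. Hence $\E f(X')\leq\bar fR$, and $\E[f(X')/G']\leq\bar f/G$.

(c) Lemma~\ref{l.contest} gives $(q-p)\Delta\leq(M-\bar f)(1-1/R)$. Hence $\E[M-f(X')]\geq(M-\bar f)/R$, and $\E[(M-f(X'))G']\geq(M-\bar f)G$.

In each case we conclude by using $\bar f\leq f(x)-c$ and $G\leq1$.
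\end{proof}

Mina never goes bankrupt under these strategies, and she stakes zero only when $\Delta=0$. This is why the rules for zero stakes and bankruptcy play no part.

\subsection{The whole game}

We allow Mina to switch between several plans.

\begin{corollary}\label{c.switch}
Let $\cM\subset(0,\infty)$ be finite. For each $\mu\in\cM$, suppose that $\gamma(1-p(\mu))<1$, and let $(f_\mu,m_\mu)$ be a $\mu$-plan. Suppose that one constant $\kappa$ satisfies the condition in Proposition~\ref{p.turn}(a) for all of these plans. For $\lambda<\max\cM$, set
\[
U(\lambda,x)=\min_{\mu\in\cM,\ \mu>\lambda}\Big(f_\mu(x)-\kappa\log\big(1-\lambda/\mu\big)\Big).
\]
At each turn, let Mina take the least minimizing $\mu$ and play as in Proposition~\ref{p.turn}(a). This pure stationary strategy guarantees $U(\lambda,x)$ from every state with $\lambda<\max\cM$, and $\E\,T<\infty$ against any opposition.
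\end{corollary}

\begin{proof}
Let $c$ be the least of the margins, and let $(\lambda_j,X_j)$ be the state after $j$ turns. The $\mu$ used at a turn is still eligible after it, because $G'>0$. So $U(\lambda_j,X_j)+cj$, stopped at $T$, is a non-negative supermartingale. If $c>0$, then $\E\,T\leq U(\lambda,x)/c$. If $c=0$, the board is a selection board and $T\leq N$. Since $U\geq F$ on $Y$, Fatou's lemma gives $\E\,\Pay\leq U(\lambda,x)$.
\end{proof}

A superharmonic function may be locally constant, and then it offers no margin. The next lemma obtains a margin in exchange for an arbitrarily small change of bias.

\begin{lemma}\label{l.margin}
On a graph or Euclidean board, let $h:S\to[0,M]$ be measurable and superharmonic at bias $p(\mu)$. Let $0<\tilde\mu<\mu$ and $\eta>0$. There is a $\tilde\mu$-plan $(f,m)$ with positive margin such that $h\leq f\leq h+\eta$ and
\[
\osc_{\cN(x)}h-2\eta\;\leq\;\Delta(x)\;\leq\;\osc_{\cN(x)}h+\eta ,
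\]
where $\cN=\cN_\pm$ and $\osc=\sup-\inf$.
\end{lemma}

\begin{proof}
Write $p=p(\mu)$ and $\tilde p=p(\tilde\mu)$, so that $\tilde p<p$. Let $k(x)\leq k_0$ be the least number of moves from $x$ to $Y$. Set
\[
\Lambda=\frac{2+2/(p-\tilde p)}{1-\tilde p},\qquad \chi(x)=\eta\,\Lambda^{-k(x)},\qquad f=h+\eta-\chi .
\]
Then $h\leq f\leq h+\eta$. Fix $x\in O$. Let $h^+$ and $h^-$ be the supremum and infimum of $h$ on $\cN(x)$, and put $\omega=h^+-h^-$ and $\chi=\chi(x)$. Some point of $\cN(x)$ is one move closer to $Y$ than $x$ is. Hence
\[
\sup_{\cN(x)}f\leq\eta+h^+,\qquad \inf_{\cN(x)}f\leq\eta+\min\{h^-,\,h^+-\Lambda\chi\}.
\]
Since $h(x)\geq h^-+p\omega$, we obtain
\[
\tilde p\sup_{\cN(x)}f+(1-\tilde p)\inf_{\cN(x)}f-f(x)\;\leq\;\chi+\min\big\{-(p-\tilde p)\,\omega,\ \omega-(1-\tilde p)\Lambda\chi\big\}.
\]
If $(p-\tilde p)\omega\geq2\chi$, the first term in the minimum is at most $-2\chi$. Otherwise the second term is, by the choice of $\Lambda$. So the left-hand side is at most $-\chi\leq-2c$, where $c=\eta\Lambda^{-k_0}/2$.

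Choose $m(x)\in\cN(x)$ with $f(m(x))<\inf_{\cN(x)}f+c$. Then $(f,m)$ has margin $c$, and the bounds on $\Delta$ follow from $h\leq f\leq h+\eta$ and $c\leq\eta$.

It remains to check measurability on a Euclidean board. The function $k$ is Borel. The supremum and infimum of any function over $B(x,\delta)$ are semicontinuous in $x$. Take a countable set $Q\subset\R^d$ such that $\{(y,f(y)):y\in Q\}$ is dense in the graph of $f$. Letting $m(x)$ be the first suitable point of $Q$ makes $m$ Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.compare}]
We first find a plan. On a selection board we use the following observation from~\cite{PSSW07}. Let $g(x)$ be the mean of $F$ when the free sites of $x$ are filled independently at bias $p$. For each free site $i$, we have $g(x)=p\,g(x^{i,1})+(1-p)\,g(x^{i,0})$, where $x^{i,t}$ assigns $t$ to $i$. So a site that maximizes $g(x^{i,1})$ also minimizes $g(x^{i,0})$. Hence $g$ solves~\eqref{e.dpp}, and $g=h$ by backward induction. As $F$ is non-decreasing, $f=h$ and a minimizing move form a $\mu$-plan with $M=1$, $c=0$ and $\sup\Delta=D$.

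On the other boards, $h$ is measurable; in the Euclidean case this follows from the semicontinuity just noted. We take the plan of Lemma~\ref{l.margin}, with $\tilde\mu\in(\lambda,\mu)$ close to $\mu$ and $M=1+\eta$. We use $\tilde\mu$ in place of $\mu$ below, and let $\eta\searrow0$ and $\tilde\mu\nearrow\mu$ at the end.

Part 1 is Corollary~\ref{c.switch} for a single plan.

For the first bound in part 2, Mina plays as in Proposition~\ref{p.turn}(b). Let $G_j\in(0,1]$ be her surplus after $j$ turns. Then $f(X_j)/G_j+cj$, stopped at $T$, is a non-negative supermartingale. As before, $T<\infty$ almost surely and $\E\,\Pay\leq f(x)/G$.

For the second bound, she plays as in Proposition~\ref{p.turn}(c). Then $W_j=(M-f(X_j))G_j$, stopped at $T$, is a bounded submartingale, and $c\,\E\sum_{j<T}G_j\leq M$. So $G_j\to0$ almost surely on $\{T=\infty\}$, an event that is empty when $c=0$. By bounded convergence,
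\[
(M-f(x))\,G\;\leq\;\E\big[W_T\mathbf 1_{T<\infty}\big]\;\leq\; M-\E\,\Pay .
\]
This proves part 2. The case $\lambda>\mu$ follows by exchanging the players.
\end{proof}

\section{The continuum limit}\label{s.continuum}

\subsection{Exponential cones}

Set $\varphi_\alpha(r)=(1-e^{-\alpha r})/\alpha$ for $\alpha\neq0$, and $\varphi_0(r)=r$. We use three known facts.
\begin{enumerate}
\item[(F1)] For each $\alpha\in\R$, there is a unique continuous $u_\alpha:\R^d\to\R$ that equals $F$ off $\Omega$ and solves $\Delta_\infty u+\alpha|\nabla u|=0$ in $\Omega$ in the viscosity sense.
\item[(F2)] Let $W\subset\Omega$ be open, $z\notin W$, $A\geq0$ and $a\in\R$. If $u_\alpha\leq a+A\varphi_\alpha(|\cdot-z|)$ on $\partial W$, then this holds in $W$. The same is true of the inequality $u_\alpha\geq a-A\varphi_{-\alpha}(|\cdot-z|)$.
\item[(F3)] A uniform limit of viscosity solutions with parameters $\alpha_j\to\alpha$ is a viscosity solution with parameter $\alpha$.
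\end{enumerate}
For $\alpha\neq0$, (F1) and (F2) are Theorems 1.2 and 1.3 of~\cite{PPS}, applied to a closed ball containing $\overline\Omega$, with the part of the ball outside $\Omega$ as terminal set. For $\alpha=0$, see~\cite{Jensen,CEG}. In (F2), the case where $W$ touches $\partial\Omega$ reduces to the compactly contained case by passing to the subset of $W$ where the inequality fails by more than a given positive amount. Fact (F3) is the stability theorem of~\cite{ASS}. In this notation, $v(\beta,\cdot)=u_{\gamma\beta}$.

\begin{lemma}\label{l.lip}
For each $\alpha_0>0$, there is $L_0$ such that $u_\alpha$ is $L_0$-Lipschitz and $[0,1]$-valued whenever $|\alpha|\leq\alpha_0$. The map $\alpha\mapsto u_\alpha$ is continuous in the supremum norm.
\end{lemma}

\begin{proof}
The range follows from (F2) with $A=0$. Let $\rho$ be the diameter of $\Omega$, and put $H=e^{\alpha_0\rho}$. Then $r/H\leq\varphi_{\pm\alpha}(r)\leq Hr$ for $0\leq r\leq\rho$.

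Apply (F2) on $\Omega$, with vertex $y\in\partial\Omega$ and $A=H\Lip(F)$. This gives $|u_\alpha(x)-F(y)|\leq H^2\Lip(F)\,|x-y|$ for $x\in\Omega$. Next apply it on $\Omega\setminus\{z\}$, with vertex $z\in\Omega$ and $A=H^3\Lip(F)$. This gives the Lipschitz constant $L_0=H^4\Lip(F)$ on $\overline\Omega$, and hence on $\R^d$.

Continuity in $\alpha$ now follows from the Arzel\`a--Ascoli theorem, (F3), and the uniqueness in (F1).
\end{proof}

\subsection{Plans built from the solution of the PDE}

Write $Y=\R^d\setminus\Omega$ and $u^{(r)}(x)=\min_{|y-x|\leq r}u(y)$.

\begin{lemma}\label{l.discrete}
For each $\alpha_0>0$, there is $C_0$ with the following property. Let $|\alpha|\leq\alpha_0$, $\delta\in(0,1)$ and $u=u_\alpha$. There is a Borel function $g$ that is superharmonic at bias $p=e^{\alpha\delta}/(1+e^{\alpha\delta})$, satisfies $u\leq g\leq u+C_0\delta$, and equals $u^{(\delta)}+C_0\delta$ wherever $\dist(\cdot,Y)\geq C_0\delta$.
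\end{lemma}

\begin{proof}
We join an interior supersolution to a boundary barrier.

\emph{The interior.} This step is the device of~\cite{AS,ASS}. Let $\dist(x,Y)>2\delta$. Apply (F2) on $B(x,2\delta)\setminus\{x\}$, with the lower cone that equals $u(x)$ at $x$ and $u^{(2\delta)}(x)$ on the sphere. Since $\varphi_{-\alpha}(\delta)/\varphi_{-\alpha}(2\delta)=1-p$, we find that
\[
u^{(\delta)}(x)\;\geq\; p\,u(x)+(1-p)\,u^{(2\delta)}(x).
\]
On $B(x,\delta)$, the supremum of $u^{(\delta)}$ is at most $u(x)$, and its infimum is $u^{(2\delta)}(x)$. So $u^{(\delta)}$ satisfies the superharmonic inequality at $x$.

\emph{The barrier.} Let $\varphi=\varphi_{\alpha_0}$ and $A=(L_0+1)e^{\alpha_0(\rho+2)}$, with $L_0$ and $\rho$ as in Lemma~\ref{l.lip}. Then $(L_0+1)r\leq A\varphi(r)\leq Ar$ for $0\leq r\leq\rho+2$. Set $\psi=F$ on $Y$, and
\[
\psi(x)=\min_{y\in\partial\Omega}\Big(F(y)+A\varphi\big(|x-y|+\delta\big)\Big)\qquad\text{for }x\in\Omega .
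\]
Fix $x\in\Omega$ and a minimizer $y$, and put $r=|x-y|$. Every $x'\in B(x,\delta)$ satisfies
\[
\psi(x')\leq F(y)+A\varphi(|x'-y|+\delta).
\]
This holds by definition if $x'\in\Omega$, and by the Lipschitz bound on $F$ if $x'\in Y$. So $\sup_{B(x,\delta)}\psi\leq F(y)+A\varphi(r+2\delta)$. By stepping towards $y$, or onto $y$ if $r<\delta$, we also get $\inf_{B(x,\delta)}\psi\leq F(y)+A\varphi(r)$. Since $p/(1-p)\leq e^{\alpha_0\delta}$, we have
\[
p\,\varphi(r+2\delta)+(1-p)\,\varphi(r)\leq\varphi(r+\delta).
\]
Hence $\psi$ is superharmonic at bias $p$.

\emph{Joining the two.} Put $C_0=3(L_0+A)$ and $g=\min\{\psi,\,u^{(\delta)}+C_0\delta\}$. The choice of $A$ gives $\psi\geq u+\dist(\cdot,Y)$, and $u-L_0\delta\leq u^{(\delta)}\leq u$. These facts yield the stated bounds on $g$, its form away from $Y$, and $g=F$ on $Y$.

If $x\in\Omega$ and $\dist(x,Y)\leq2\delta$, let $y$ be a nearest point of $\partial\Omega$. Then
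\[
\psi(x)\leq F(y)+3A\delta\leq u^{(\delta)}(x)+C_0\delta ,
\]
so that $g(x)=\psi(x)$. At every $x\in\Omega$, therefore, $g$ agrees with a function that dominates $g$ and satisfies the superharmonic inequality at $x$. So $g$ satisfies that inequality too.
\end{proof}

Fix $B>0$. Constants below depend only on $B$, $\gamma$, $\Omega$ and $F$, and $\delta$ is small. For $|\beta'|\leq B+1$, apply Lemma~\ref{l.discrete} with $\alpha=\gamma(\beta'+\delta^2)$. Then apply Lemma~\ref{l.margin} with $\tilde\mu=e^{\beta'\delta}$ and $\eta=\delta^2$. We obtain an $e^{\beta'\delta}$-plan, with function $f_{\beta'}$ and increment $\Delta_{\beta'}$, such that
\begin{equation}\label{e.plan}
\big|f_{\beta'}-v(\beta'+\delta^2,\cdot)\big|\leq C\delta\qquad\text{and}\qquad\Delta_{\beta'}\leq C\delta .
\end{equation}
Moreover, if $\dist(x,Y)\geq(C_0+1)\delta$, then
\begin{equation}\label{e.osc}
\Delta_{\beta'}(x)=\osc_{B(x,\delta)}u^{(\delta)}+O(\delta^2),\qquad\text{where }u=v(\beta'+\delta^2,\cdot).
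\end{equation}
The biases of these plans are $1/2+O(\delta)$. Since $\gamma<2$, the condition $\gamma(1-p)<1$ holds for all of them, and $K$ is bounded.

\subsection{The value: proving Theorem~\ref{t.value}}

By~\eqref{e.plan}, we may apply Corollary~\ref{c.switch} to the single plan $f_{\beta'}$, with $\kappa$ a constant multiple of $\delta$. For $\beta<\beta'$, Mina thereby guarantees
\begin{equation}\label{e.guarantee}
v(\beta'+\delta^2,x)+C\delta+C\delta\log\frac{1}{1-e^{-(\beta'-\beta)\delta}}
\end{equation}
from the state $(e^{\beta\delta},x)$, and the game has finite mean length. Take $\beta'=\beta+\delta-\delta^2$. Then $1-e^{-(\beta'-\beta)\delta}\geq\delta^2/4$, and the upper bound follows.

When the players are exchanged, $v(\beta,\cdot)$ is replaced by $1-v(-\beta,\cdot)$, which solves~\eqref{e.pde} with data $1-F$. This gives the lower bound. Uniform convergence follows from the continuity in Lemma~\ref{l.lip}. \qed

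\medskip

We record one consequence. Given $\beta<\beta''$, take $B$ large, put $\beta'=\beta''-\delta^2$ in~\eqref{e.guarantee}, and let $\delta\searrow0$. This shows that $v(\beta,x)$ is non-decreasing in $\beta$.

\subsection{The stake function: proving Theorem~\ref{t.stake}}

\begin{proof}[Proof of part 1]
Use the strategy of Corollary~\ref{c.switch} with
\[
\cM=\big\{e^{\beta'\delta}:\beta'\in\delta\mathbb Z,\ |\beta'|\leq B+1\big\},\qquad \kappa=\delta^{1/2},
\]
and the plans $f_{\beta'}$. States with ratio at least $\max\cM$ are never visited, and Mina may act arbitrarily there.

Let $|\beta|\leq B$, and write $t=\beta'-\beta\in(0,2B+1]$. By~\eqref{e.plan}, the quantity minimized in the state $(e^{\beta\delta},x)$ is
\begin{equation}\label{e.phi}
v(\beta+t+\delta^2,x)+\kappa\log\frac1{t\delta}+O(\delta).
\end{equation}
A grid point with $t\in[\delta,2\delta]$ shows that $U\leq v(\beta,x)+o(1)$ uniformly. So the family is asymptotically optimal.

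Now let $(\beta,x)$ range over a compact subset of $\cR_B$. All error terms below are uniform on this set. Put $w=\partial_\beta v(\beta,x)$ and $t=\kappa\tau$. Subtract from~\eqref{e.phi} the terms $v(\beta,x)+\kappa\log(1/(\kappa\delta))$, which do not depend on $t$, and divide by $\kappa$. The result is $\Psi(\tau)+o(1)$, where
\[
\Psi(\tau)=\frac{v(\beta+\kappa\tau+\delta^2,x)-v(\beta,x)}{\kappa}-\log\tau .
\]
The grid for $\tau$ has mesh $\delta^{1/2}$. At a grid point nearest to $1/w$, we have $\Psi=1+\log w+o(1)$. Hence Mina's choice of $\tau$ satisfies
\begin{equation}\label{e.psi}
\Psi(\tau)\leq1+\log w+o(1).
\end{equation}
Since $\tau\leq(2B+1)/\kappa$, it follows that $v(\beta+t+\delta^2,x)-v(\beta,x)=O(\kappa\log(1/\kappa))$. Now $v$ is non-decreasing in $\beta$, and $\partial_\beta v$ is bounded away from zero near our compact set. So $t\to0$, and~\eqref{e.psi} becomes
\[
(1+o(1))\,w\tau-\log(w\tau)\leq1+o(1).
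\]
The function $y-\log y$ has its unique minimum, equal to one, at $y=1$. Hence $\tau\to1/w$.

Mina's surplus is therefore $G=1-e^{-t\delta}=(1+o(1))\,\kappa\delta/w$. Since $t\to0$ and $v$ is $C^1$ near $(\beta,x)$, the function $u$ in~\eqref{e.osc} differs by $o(\delta)$ on $B(x,2\delta)$ from an affine function with gradient $\nabla v(\beta,x)$. So $\Delta_{\beta'}(x)=2\delta|\nabla v(\beta,x)|+o(\delta)$. Finally, $p(1-p)\to1/4$. Thus
\[
s_\delta(\beta,x)=\frac{\gamma p(1-p)\,\Delta_{\beta'}(x)}{\kappa}\,G=\delta^2\,\frac{\gamma|\nabla v(\beta,x)|}{2w}+o(\delta^2).
\]
The expression~\eqref{e.stake} is preserved when the players are exchanged, so the statement for Maxine follows.
\end{proof}

\begin{proof}[Proof of part 2]
Let $(\beta,x)$ lie in the given open set, and let $s>0$ be the limit of $\delta^{-2}s_\delta$ there. Put $w=\partial_\beta v(\beta,x)$, and choose a unit vector $\nu$ with $\nabla v(\beta,x)=|\nabla v(\beta,x)|\,\nu$.

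Fix a small $\zeta\in\R$ and a small $\epsilon>0$. For the first $n=\lfloor\epsilon/\delta\rfloor$ turns, let Maxine stake the proportion $(1+\zeta)s\delta^2$ of her budget, and step by $(1-\delta)\delta\nu$ whenever she wins. After that she uses her strategy from part 1. Write $(e^{\beta_j\delta},X_j)$ for the state after $j$ turns. Below, $o(1)$ refers to the limit $\delta\searrow0$ followed by $\epsilon\searrow0$.

While $(\beta_j,X_j)$ is near $(\beta,x)$, each turn changes it by $O(\delta)$. So for small $\epsilon$ it stays within $O(\epsilon)$ of $(\beta,x)$ up to time $n$. During these turns, Mina stakes the proportion $(s+o(1))\delta^2$. Each turn thus changes $\beta_j$ by $(-\zeta s+o(1))\delta$, and Maxine wins it with probability $q_\zeta+o(1)$, where
\[
q_\zeta=\frac{(1+\zeta)^\gamma}{1+(1+\zeta)^\gamma}.
\]
A move by Mina lowers $\langle X_j,\nu\rangle$ by at most $\delta$. Hence
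\[
\beta_n-\beta=\big(-\zeta s+o(1)\big)\epsilon\qquad\text{and}\qquad\E\langle X_n-x,\nu\rangle\geq\big(2q_\zeta-1+o(1)\big)\epsilon .
\]
Since $v$ is differentiable at $(\beta,x)$,
\[
\E\,v(\beta_n,X_n)-v(\beta,x)\;\geq\;\epsilon\,\Big((2q_\zeta-1)\,|\nabla v(\beta,x)|-\zeta sw+o(1)\Big).
\]
As $\delta\searrow0$, Maxine's continuation secures $\E\,v(\beta_n,X_n)$ up to a vanishing error, while Mina guarantees $v(\beta,x)$ up to a vanishing error. Therefore
\[
(2q_\zeta-1)\,|\nabla v(\beta,x)|\leq\zeta sw
\]
for all small $\zeta$ of either sign. Since $2q_\zeta-1=\gamma\zeta/2+O(\zeta^2)$, we conclude that $sw=\gamma|\nabla v(\beta,x)|/2$.
\end{proof}

\section{Selection games}\label{s.selection}

\subsection{Thresholds: proving Theorem~\ref{t.selection}}

At the empty position, the function that is harmonic at bias $p(\mu)$ equals $P(\mu)$, as we saw in proving Theorem~\ref{t.compare}.

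\emph{Part 1.} We have
\[
P(\mu)=(1+\mu^\gamma)^{-N}\sum_{\omega\in\{0,1\}^N}F(\omega)\,\mu^{\gamma\sum_i\omega_i}.
\]
So $P(\mu')\leq(\mu'/\mu)^NP(\mu)$ whenever $\mu'>\mu$. Apply~\eqref{e.sandwich} with $\mu_\pm=\lambda(1+1/N)^{\pm1}$. Both surpluses equal $1/(N+1)$. Also $P(\mu_+)\leq eP(\lambda)$ and $P(\lambda)\leq eP(\mu_-)$. This gives the displayed bounds, and exchanging the players gives the others.

\emph{Part 2.} The prefactors in~\eqref{e.sandwich} do not depend on the board. Suppose that $P\to0$ at every ratio below $\lambda_c$. For $\lambda<\lambda_c$, the upper bound with $\mu_+\in(\lambda,\lambda_c)$ gives $\Val^+(\lambda)\to0$. Conversely, suppose that $\Val^-\to0$ at every ratio below $\lambda_c$. For $\mu_-<\lambda_c$, the lower bound with $\lambda\in(\mu_-,\lambda_c)$ gives $P(\mu_-)\to0$. Ratios above $\lambda_c$ are handled by exchanging the players.

\emph{Part 3.} We use the theory of near-critical site percolation on the triangular lattice~\cite{Kesten,SW,Nolin}. There is a characteristic length $\xi(p)$, with $\xi(p)=(1/2-p)^{-4/3+o(1)}$ as $p\nearrow1/2$. There are constants $c,C>0$ such that, for $p\in[1/4,1/2)$, the probability of crossing the $L\times L$ rhombus lies between
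\[
c\,e^{-CL/\xi(p)}\qquad\text{and}\qquad C\,e^{-cL/\xi(p)} .
\]
The upper bound is the uniform exponential decay proved in~\cite{Nolin}. The lower bound is the standard consequence of the Russo--Seymour--Welsh estimates up to scale $\xi(p)$ and the Harris inequality.

For $\lambda=1-L^{-\alpha}$, the difference $1/2-p(\lambda)$ is of order $L^{-\alpha}$. If $\alpha<3/4$, we get $P(\lambda)=\exp(-L^{1-4\alpha/3+o(1)})$. The factor $e(L^2+1)$ in part 1 is absorbed into the error term.

If $\alpha>3/4$, take $\alpha'\in(3/4,\alpha)$ and $\mu_-=1-L^{-\alpha'}$. For large $L$, we have $\xi(p(\mu_-))\geq L$, so $P(\mu_-)$ is bounded away from zero. Also $1-\mu_-/\lambda\geq L^{-\alpha'}/2$. By~\eqref{e.sandwich}, $\Val^-(\lambda)$ is at least a constant multiple of $L^{-\alpha'}$. Now let $\alpha'\searrow3/4$. \qed

\subsection{An example inside the threshold window}

One might hope that a sharp threshold forces $\Val^\pm-P\to0$ at every ratio, as in the Euclidean case. The next example shows that a single turn of macroscopic importance can prevent this, even when $P$ rises steeply at the ratio in question.

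\begin{proposition}\label{p.example}
Let $\gamma=1$, let $n$ be odd, and let $F(\omega)=\omega_0\cdot\mathrm{Majority}(\omega_1,\dots,\omega_n)$. Then $P(1)=1/4$, but $\Val^+(1)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix an integer $J\geq1$ and put $\Lambda=n^{1/(3J)}$. Mina draws her first stake $b$ uniformly from $\{\Lambda^{-1},\dots,\Lambda^{-J}\}$. If she wins this turn, she takes site $0$, and the payment is zero. Let $a$ be Maxine's first stake. For large $n$, at most one possible value of $b$ lies in $(a/2,\,a\Lambda^{1/2})$.

If $b\geq a\Lambda^{1/2}$, Maxine wins the turn with probability at most $\Lambda^{-1/2}$.

If $b\leq a/2$, the new ratio is at most $1-(a-b)\leq1-n^{-1/3}$. Apply Theorem~\ref{t.compare}(2) to the remaining game, with $\mu=1-n^{-1/3}/2$. By Hoeffding's inequality, Mina can hold the mean payment to at most $2n^{1/3}\exp(-cn^{1/3})$, for some $c>0$.

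Hence $\limsup_n\Val^+(1)\leq1/J$, and $J$ is arbitrary.
\end{proof}

\section{Directions and open problems}\label{s.directions}

\subsection{Regularity in the bias}
Theorem~\ref{t.stake} identifies the stake function on $\cR$, and we do not know how large $\cR$ is in a general domain. Where $v$ is smooth and $\nabla v\neq0$, differentiating~\eqref{e.pde} shows that $w=\partial_\beta v$ solves $\mathcal Lw=-\gamma|\nabla v|$, with $\mathcal L$ the linearization of the equation at $v$. If $Z$ is the diffusion generated by $\mathcal L/2$, started at $x$ and stopped on leaving $\Omega$ at time $T$, this suggests that
\[
\Stake(\beta,x)=\frac{|\nabla v(\beta,x)|}{\E\int_0^{T}|\nabla v(\beta,Z_t)|\,dt}.
\]
This would be the continuum form of the alternative stake formula in~\cite{FHP}. We have not proved it for general solutions.

\subsection{Exact equilibria}
Do the Euclidean games have equilibria for fixed $\delta$, and do their stakes converge to~\eqref{e.stake}? Theorem~\ref{t.stake}(2) identifies the limit for pure stationary equilibria, provided that a positive continuous limit exists.

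\subsection{Larger exponents, and noise}
Near $p=1/2$, Lemma~\ref{l.contest} requires $\gamma<2$. For $\gamma>2$, a single symmetric contest has no pure equilibrium. Random stakes would make the budget ratio diffuse, and we expect a different limiting equation. The proof of Proposition~\ref{p.turn} does allow random moves. So tug-of-war with noise would follow from a counterpart of Lemma~\ref{l.discrete} for the $p$-Laplacian with a gradient term.

\subsection{Hex inside the critical window}
Theorem~\ref{t.selection} does not determine the value of Hex when $|\lambda-1|$ is of order $L^{-3/4}$. Is it asymptotic to the near-critical crossing probability? Proposition~\ref{p.example} suggests that the answer depends on whether near-optimal play in random-turn Hex ever gives a single hexagon macroscopic influence while the outcome is still in doubt.

\end{document}
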